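\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HM}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Boundary regularity of two dimensional sliding\\ almost minimal sets by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 49Q20, 49Q05.}
\footnotetext{\emph{Key words:} Almost minimal sets, sliding boundary conditions, reflection, isometric embedding.}
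\renewcommand{\thefootnote}{\arabic{footnote}}
\maketitle

\begin{abstract}
We give a short proof of Fang's theorem that a two dimensional sliding almost minimal set in a $C^{1,\alpha}$ domain of $\R^3$, which contains the boundary, is $C^{1,\beta}$ equivalent to a cone near each boundary point. Starting from the earlier H\"older regularity, we show that the double of the set is almost minimal, and then apply the interior theorem of Taylor and David.
\end{abstract}

\section{Introduction}

Away from the boundary, soap films are described by Jean Taylor's theorem \cite{Taylor}: a two dimensional almost minimal set in $\R^3$ is locally the image of a minimal cone under a $C^{1,\beta}$ diffeomorphism. These cones are the planes (type $\mathbb P$), the unions of three half planes meeting at $120^\circ$ along a line (type $\mathbb Y$), and the cones over the edges of a regular tetrahedron (type $\mathbb T$). Guy David \cite{David} found another proof, which also works in $\R^n$ at points where one of these cones is a blow-up limit.

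The sliding boundary conditions of David \cite{DavidPlateau} model a film attached to a wall: points on the wall may move along it but may not leave it. Yangqin Fang studied the sliding almost minimal sets $E$ that contain the whole wall. The paper \cite{FangH} proves that they are locally biH\"older equivalent to cones, and the paper \cite{Fang} improves this to a $C^{1,\beta}$ equivalence. The improvement is obtained by rebuilding David's argument at the boundary. It goes through an epiperimetric type inequality, the decay of the density, the approximation of $E$ by cones at all points and scales, and a Reifenberg parameterization.

We show that none of these steps has to be repeated at the boundary. Remove the wall from $E$, add the mirror image of what is left, and call the result $F$. The main point is that $F$ is almost minimal. A deformation $\varphi$ of $F$ need not be symmetric, and it may lift off the wall the curves along which $F$ crosses it. So it does not restrict to a sliding deformation of $E$. We therefore first stretch the upper half of $F$ along $F$ itself, until these curves have left the ball in which $\varphi$ acts, on the lower side. We then apply $\varphi$, and project onto the wall everything that lies below it. The projection costs nothing, because the wall is part of $E$. This compares the upper half of $F$ with the upper half of $\varphi(F)$, and the lower halves are compared in the same way. The stretching is defined by means of the biH\"older chart. If the wall is curved, $F$ is almost minimal for a H\"older continuous Riemannian metric, and an isometric embedding brings us back to Euclidean space.

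Reflection is a classical tool for free boundary problems; see for instance \cite{GJ,Gruter}, and see \cite{TaylorB} for early boundary regularity results for almost minimal sets. Fang also uses the doubled set, to apply a Reifenberg theorem and to check that the model cones are sliding minimal, but does not show that $F$ is almost minimal. Our Lemma \ref{le:nash} is a weak case of theorems of K\"all\'en \cite{Kallen} and of Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}. We include its short proof, which follows theirs and uses the spirals of Nash \cite{Nash}. A result like our Theorem \ref{thm:metric}, for Almgren's multiplicative notion of almost minimality, goes back to Taylor \cite{TaylorE}.

We now fix the notation. Balls are open. We write
\[
\Omega_0=\{x\in\R^3: x_3\ge 0\},\qquad L_0=\partial\Omega_0,\qquad \sigma(x_1,x_2,x_3)=(x_1,x_2,-x_3).
\]
Let $E\subseteq\Omega\subseteq\R^3$ be closed sets. A \emph{sliding deformation} of $E$ in a ball $B$ is a continuous family of maps $\varphi_t:E\to\Omega$, $0\le t\le 1$, such that $\varphi_0=\id$, $\varphi_1$ is Lipschitz, and each $\varphi_t$ fixes the points of $E\setminus B$, maps $E\cap B$ into $B$, and maps $E\cap\partial\Omega$ into $\partial\Omega$.

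\begin{definition}
The set $E$ is \emph{sliding almost minimal}, with sliding boundary $\partial\Omega$ and gauge function $h$, if it has locally finite $\HM^2$ measure and
\begin{equation}\label{eq:sam}
\HM^2(E\cap B)\le \HM^2(\varphi_1(E)\cap B)+h(r)r^2
\end{equation}
for every ball $B=B(x,r)$ with $x\in E$ and every sliding deformation of $E$ in $B$. It is \emph{sliding minimal} if this holds with $h=0$.
\end{definition}

As in \cite{David,FangH}, almost minimal sets are always taken to be \emph{reduced}: every ball centered on the set meets it in positive measure. Without this convention one could add a segment to $E$, and no regularity theorem would hold. A \emph{blow-up limit} of $E$ at $x$ is a local Hausdorff limit of sets $(E-x)/r_k$ with $r_k\to0$.

The model cones at the boundary are
\begin{equation}\label{eq:cones}
Z_\Gamma=L_0\cup\bigl(\Gamma\times[0,\infty)\bigr),
\end{equation}
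where $\Gamma\subseteq\R^2$ is empty, a line through $0$, or the union of three half lines from $0$ at $120^\circ$. They are sliding minimal in $\Omega_0$ \cite[Section 3]{FangH}. The following is the main theorem of \cite{Fang}.

\begin{theorem}\label{mainthm}
Let $\Omega\subseteq\R^3$ be a closed set whose boundary is a $2$-dimensional $C^{1,\alpha}$ manifold, $\alpha>0$, and whose tangent cone at each boundary point is a half space. Let $E$ be sliding almost minimal, with $\partial\Omega\subseteq E\subseteq\Omega$ and with $h(t)\le C_ht^{\alpha_1}$ for small $t$, where $\alpha_1>0$. Let $x_0\in\partial\Omega$, and choose the axes so that $\Tan(\Omega,x_0)=\Omega_0$.

Then $E$ has a unique blow-up limit $Z$ at $x_0$, and $Z$ is one of the sliding minimal cones \eqref{eq:cones}. Moreover, there are $\beta>0$, $r>0$ and a map $\Phi:\Omega_0\cap B(0,1)\to\Omega$, which is a $C^{1,\beta}$ diffeomorphism onto its image and sends $L_0$ into $\partial\Omega$, such that $\Phi(0)=x_0$,
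\[
|\Phi(x)-x_0-x|\le 10^{-2}r\quad\text{for }x\in\Omega_0\cap B(0,2r),
\qquad
E\cap B(x_0,r)=\Phi(Z)\cap B(x_0,r).
\]
\end{theorem}

We use two earlier regularity theorems. Both are also used in \cite{Fang}, the second one with $n=3$. We use no result of \cite{Fang} itself. Let us say that a local homeomorphism $\Lambda$ \emph{carries} $A$ to $A'$ if, for $y$ near $0$, we have $y\in A$ exactly when $\Lambda(y)\in A'$.

\begin{theorem}[{\cite[Theorems 6.1 and 3.10]{FangH}}]\label{thm:holder}
Let $\Omega$, $E$, $x_0$ be as above and let $0<\kappa<1$. There is a homeomorphism $\Lambda_0$ from a neighborhood of $0$ in $\Omega_0$ onto a neighborhood of $x_0=\Lambda_0(0)$ in $\Omega$, which carries $L_0$ to $\partial\Omega$ and one of the cones \eqref{eq:cones} to $E$, such that $\Lambda_0$ and $\Lambda_0^{-1}$ are H\"older continuous with exponent $\kappa$.
\end{theorem}

A \emph{deformation} in a ball $B\subseteq\R^n$ is a Lipschitz map $\varphi:\R^n\to\R^n$ that is the identity outside $B$ and maps $B$ into $B$. A set $G\subseteq\R^n$ is \emph{almost minimal near $0$} if, in some neighborhood of $0$, it is closed, reduced and of finite $\HM^2$ measure, and there are $C,b>0$ such that
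\begin{equation}\label{eq:am}
\HM^2(G\cap B)\le\HM^2(\varphi(G\cap B))+Cr^{2+b}
\end{equation}
for every ball $B$ in this neighborhood, of radius $r$, and every deformation $\varphi$ in $B$. This implies \cite[Definition 1.10]{David} in a smaller neighborhood. Note that replacing $B$ by a larger ball, with the same $\varphi$, adds the same finite amount to the two measures in \eqref{eq:am}. So we may always enlarge the ball, at the price of a larger error term.

\begin{theorem}[{\cite[Theorem 1.15]{David}}]\label{thm:interior}
Let $G\subseteq\R^n$ be almost minimal near $0\in G$, and suppose that some blow-up limit $X$ of $G$ at $0$ lies in a $3$-dimensional subspace. Then $X$ is of type $\mathbb P$, $\mathbb Y$ or $\mathbb T$, and for some $\beta>0$ there is a $C^{1,\beta}$ diffeomorphism $\Theta$ between neighborhoods of $0$ in $\R^n$ that carries $X$ to $G$, with $\Theta(0)=0$ and $D\Theta(0)=I$.
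\end{theorem}

For $n>3$, David's statement asks that $X$ be a ``full length'' minimal cone. This holds here: $X$ is a minimal cone \cite[Proposition 3.14]{David} lying in a $3$-space, so it is of one of the three types, and these have full length in any $\R^n$ \cite[Section 14]{David}. Also, $X$ and $D\Theta(0)X$ are both the tangent cone of $G$ at $0$, so we get $D\Theta(0)=I$ by replacing $\Theta$ with $\Theta\circ D\Theta(0)^{-1}$.

\section{Doubling of the domain}\label{se:domain}

In this section and the next, $\Omega$ and $E$ are as in Theorem \ref{mainthm}, with $x_0=0$, and $a=\min\{\alpha,\alpha_1,1\}$. Everything takes place in a small neighborhood of the origin, and all balls are small and close to the origin. The letter $C$ denotes constants that depend neither on the ball nor on the deformation.

\begin{lemma}\label{le:chart}
There is a $C^{1,a}$ diffeomorphism $\Psi$ between neighborhoods of $0$ that carries $\Omega_0$ to $\Omega$, such that $\Psi(0)=0$, $D\Psi(0)=I$, and $\partial_3\Psi$ is orthogonal to $\partial_1\Psi$ and $\partial_2\Psi$ on $L_0$.
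\end{lemma}

\begin{proof}
Near $0$ we have $\Omega=\{(x',t):t\ge f(x')\}$, where $f\in C^{1,a}$, $f(0)=0$ and $\nabla f(0)=0$. Take $\eta\in C_c^\infty(\R^2)$ with integral $1$, and put
\[
\Psi(x',t)=\Bigl(x'+\int_{\R^2} f(x'+ty)\nabla\eta(y)\,dy,\ f(x')+t\Bigr).
\]
This map is $C^{1,a}$. Integration by parts gives $\Psi(x',0)=(x',f(x'))$ and $\partial_3\Psi(x',0)=(-\nabla f(x'),1)$. The inverse function theorem does the rest.
\end{proof}

Define a Riemannian metric $g$ near $0$ by
\[
g=D\Psi^TD\Psi\ \text{ on }\Omega_0,\qquad g(\sigma x)=\sigma g(x)\sigma .
\]
The two formulas agree on $L_0$, because $g_{13}=g_{23}=0$ there. So $g$ is of class $C^{0,a}$, $g(0)=I$, and $\sigma$ is an isometry of $g$. Let $\mu$ be the two dimensional Hausdorff measure of $g$. It is $\sigma$-invariant and comparable to $\HM^2$, and $\mu(A)=\HM^2(\Psi(A))$ for $A\subseteq\Omega_0$. We say that a set is \emph{almost minimal for $g$} near $0$ if it satisfies the definition given at \eqref{eq:am} with $\mu$ in place of $\HM^2$.

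We put
\[
M=\Psi^{-1}(E),\qquad M_1=\overline{M\setminus L_0},\qquad F=M_1\cup\sigma(M_1).
\]
Thus $M=L_0\cup M_1$, and $F$ is symmetric, reduced, and equal to the closure of $F\setminus L_0$. The next lemma says that area lying in the wall is free.

\begin{lemma}\label{le:free}
Let $B$ be a ball of radius $r$. Let $\psi:M\to\Omega_0$ be a Lipschitz map such that $\psi=\id$ on $M\setminus B$, $\psi(M\cap B)\subseteq B$ and $\psi(L_0)\subseteq L_0$. Then
\[
\mu\bigl((M\cap B)\setminus L_0\bigr)\le\mu\bigl(\psi(M\cap B)\setminus L_0\bigr)+Cr^{2+a}.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ meets $M$. The maps $\Psi\circ((1-t)\id+t\psi)\circ\Psi^{-1}$, extended by the identity, form a sliding deformation of $E$ in a ball of radius $Cr$ that is centered on $E$ and contains $\Psi(B)$. Cancelling the part of $E$ outside $\Psi(B)$ in \eqref{eq:sam}, we get
\[
\mu(M\cap B)\le\mu(\psi(M\cap B))+Cr^{2+a}.
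\]
The wall contributes exactly $\mu(L_0\cap B)$ to the left side, since $L_0\subseteq M$, and at most $\mu(L_0\cap B)$ to the right side.
\end{proof}

\section{Almost minimality of the doubled set}

Fix $\kappa<1$ so close to $1$ that $\kappa^2(2+a)>2$; in particular $\kappa>1/2$. Take $\Lambda_0$ from Theorem \ref{thm:holder}, put $\Lambda=\Psi^{-1}\circ\Lambda_0$ on $\Omega_0$, and extend $\Lambda$ by the rule $\Lambda\circ\sigma=\sigma\circ\Lambda$. Then $\Lambda$ is a homeomorphism between neighborhoods of $0$ in $\R^3$, and $\Lambda$, $\Lambda^{-1}$ are $\kappa$-H\"older. It preserves $L_0$ and the two half spaces, and it carries $\Gamma\times\R$ to $F$ for some $\Gamma$ as in \eqref{eq:cones}.

Let $\Sigma$ be the union of $F\cap L_0$ and of the points of $F$ near which $F$ is not a $C^1$ surface. This is a closed set, and
\begin{equation}\label{eq:null}
\HM^2(\Sigma)=0 .
\end{equation}
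Indeed, $F\cap L_0=\Lambda(\Gamma\times\{0\})$ has dimension at most $1/\kappa<2$. By Theorem \ref{thm:interior}, applied to $E$ away from $\partial\Omega$, the set $\Sigma\setminus L_0$ is locally a finite union of $C^1$ arcs.

We now construct the stretching map.

\begin{lemma}\label{le:stretch}
There is a constant $C_0$ with the following property. Let $x\in L_0$ be close to $0$, let $r>0$ be small, and put $B=B(x,C_0r^{\kappa^2})$. Then $B\supseteq B(x,r)$, and for every $\varepsilon>0$ there is a Lipschitz map $S:M\to\R^3$ such that
\begin{enumerate}[label=\emph{(\arabic*)},itemsep=0pt]
\item $S=\id$ on $M\setminus B$, and $S(M\cap B)\subseteq B$;
\item $S(L_0)\subseteq\sigma(\Omega_0)\setminus B(x,r)$;
\item $\HM^2(S(M_1)\setminus F)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a continuous map. Let $y=\Lambda^{-1}(x)\in L_0$. By the H\"older bounds, there are radii $\rho=Cr^\kappa$ and $s=C'r^{\kappa^2}$ such that
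\[
B(x,2r)\subseteq\Lambda(B(y,\rho)),\qquad \Lambda\bigl(\overline{B(y,2\rho)}\bigr)\subseteq B(x,s).
\]
We take $B=B(x,2s)$. With $e_3=(0,0,1)$, put
\[
T(z)=z-\max\{2\rho-|z-y|,0\}\,e_3,\qquad S_0=\Lambda\circ T\circ\Lambda^{-1}.
\]
The map $T$ sends $\overline{B(y,2\rho)}$ into itself and is the identity elsewhere. It preserves $\Gamma\times\R$, and it sends $L_0$ into $\sigma(\Omega_0)\setminus B(y,\rho)$. Hence $S_0-\id$ has compact support in $B(x,s)$, $S_0$ maps this ball into itself, and
\begin{equation}\label{eq:S0}
S_0(F)\subseteq F,\qquad S_0(L_0)\subseteq\sigma(\Omega_0)\setminus B(x,2r).
\end{equation}

It remains to make this map Lipschitz. We will smooth it, retract the image back to $F$ away from $\Sigma$, and use a Federer--Fleming projection near $\Sigma$. Assume that $\varepsilon<r/4$, and put $K=F\cap\overline{B(x,s)}$, so that $S_0(K)\subseteq K$.

By \eqref{eq:null} and compactness, there are finitely many closed dyadic cubes $Q_i$ such that the interior $V$ of their union contains $\Sigma\cap K$, and $\sum_i\HM^2(\partial Q_i)<\varepsilon$. We may take them with disjoint interiors, with diameters less than $\varepsilon$, and all meeting $K$. Each of them lies on one side of $L_0$.

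Since $F\setminus\Sigma$ is a $C^1$ surface, there is a $C^1$ retraction $\pi$ of an open neighborhood $W$ onto it \cite[3.1.20]{Federer}. Shrinking $W$, we may assume that $W\cap\Sigma=\emptyset$ and $|\pi(z)-z|<\min\{\varepsilon,|z_3|\}$ on $W$. Take $\zeta\in C_c^\infty(W;[0,1])$ equal to $1$ near the compact set $K\setminus V$, and put $R=\id+\zeta\,(\pi-\id)$. Then $R$ is Lipschitz, moves points by less than $\varepsilon$, fixes every point of $F\cup L_0$, and preserves $\sigma(\Omega_0)$. Moreover, $R^{-1}(F\cup V)$ is a neighborhood of $K$: near $K\setminus V$ the map $R$ takes values in $F$, and near $K\cap V$ it takes values in $V$ by continuity.

Next choose a smooth map $S_1$, equal to the identity outside $B(x,s)$, whose third coordinate is nowhere larger than that of $S_0$, and which is so close to $S_0$ that
\[
|S_1-S_0|<\varepsilon,\qquad S_1(K)\subseteq R^{-1}(F\cup V).
\]
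To get it, mollify $S_0-\id$ and subtract a small positive multiple of $\chi e_3$, where $\chi$ is a cutoff function in $B(x,s)$ equal to $1$ near the support of $S_0-\id$. Since $R\circ S_1$ fixes the points of $F\setminus K$, we have
\begin{equation}\label{eq:RS1}
R\circ S_1(F)\subseteq F\cup V .
\end{equation}

The set $R\circ S_1(M)$ is closed and has zero volume, so it misses an interior point of each $Q_i$. Let $P$ be the radial projection from this point onto $\partial Q_i$ in each $Q_i$, and the identity outside the cubes. On $R\circ S_1(M)$ the map $P$ is Lipschitz, moves points by less than $\varepsilon$, and preserves $\sigma(\Omega_0)$.

We take $S=P\circ R\circ S_1$. Then $|S-S_0|<3\varepsilon<r$ on $M$, and $S=\id$ on $M\setminus B(x,s+\varepsilon)$. As $4\varepsilon<r<s$, this gives (1). The maps $S_1$, $R$, $P$ in turn keep the image of $L_0$ in $\sigma(\Omega_0)$, so (2) follows from \eqref{eq:S0}. Finally, \eqref{eq:RS1} gives $S(M_1)\subseteq F\cup\bigcup_i\partial Q_i$, which proves (3).
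\end{proof}

\begin{theorem}\label{thm:double}
The set $F$ is almost minimal for $g$ near $0$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a deformation in $B(x,r)$. If this ball misses $L_0$, then by symmetry we may assume that it lies in $\Omega_0$, and Lemma \ref{le:free} applies to $\psi=\varphi$. Otherwise, after doubling $r$, we may assume that $x\in L_0$.

Let $B$ and $S$ be as in Lemma \ref{le:stretch}. Let $p(z)=(z_1,z_2,\max\{z_3,0\})$, and put
\[
\psi=p\circ\varphi\circ S:M\to\Omega_0 .
\]
By (1), $\psi=\id$ on $M\setminus B$ and $\psi(M\cap B)\subseteq B$. By (2), $\varphi$ does not move the points of $S(L_0)$, and $p$ sends them to $L_0$. Thus $\psi(L_0)\subseteq L_0$, and Lemma \ref{le:free} applies.

Write $U^+=\{z_3>0\}$ and $U^-=\{z_3<0\}$. If $z\in M\cap B$ and $\psi(z)\notin L_0$, then $z\in M_1$ and $\psi(z)=\varphi(S(z))\in U^+$. Hence
\[
\psi(M\cap B)\setminus L_0\subseteq\bigl(\varphi(F\cap B)\cap U^+\bigr)\cup\varphi\bigl(S(M_1)\setminus F\bigr).
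\]
By (3), the last set has measure at most $C\Lip(\varphi)^2\varepsilon$. Letting $\varepsilon\to0$, we get from Lemma \ref{le:free} that
\[
\mu(F\cap B\cap U^+)\le\mu\bigl(\varphi(F\cap B)\cap U^+\bigr)+Cr^{\kappa^2(2+a)} .
\]
The same inequality for the deformation $\sigma\circ\varphi\circ\sigma$ gives, by the symmetry of $F$ and $\mu$,
\[
\mu(F\cap B\cap U^-)\le\mu\bigl(\varphi(F\cap B)\cap U^-\bigr)+Cr^{\kappa^2(2+a)} .
\]
Add the two, recall that $\mu(F\cap L_0)=0$, and cancel the part of $F$ outside $B(x,r)$. This gives \eqref{eq:am} for $\mu$, with $b=\kappa^2(2+a)-2>0$.
\end{proof}

\section{Regularity for H\"older continuous metrics}

In this section, $g$ is any Riemannian metric of class $C^{0,a}$ near $0\in\R^3$ with $g(0)=I$, and $\mu$ is its two dimensional Hausdorff measure. We extend Theorem \ref{thm:interior} to this setting. When the wall is a plane, the metric of Section \ref{se:domain} is Euclidean and this section is not needed. Let $J:\R^3\to\R^{15}$ be the standard inclusion.

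\begin{lemma}\label{le:nash}
For some $\gamma>0$ there is a $C^{1,\gamma}$ map $u$ from a neighborhood of $0$ in $\R^3$ to $\R^{15}$ such that $Du^TDu=g$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_6$ be the vectors $(e_i\pm e_j)/2$, $i<j$. The matrices $\xi_k\xi_k^T$ form a basis of the symmetric matrices, and their sum is $I$. So every symmetric $A$ near $I$ can be written as $A=\sum_k c_k(A)^2\xi_k\xi_k^T$ with smooth $c_k$. For a linear map $Q$ near $J$, the Gram--Schmidt process gives twelve orthonormal vectors $\nu_k(Q),\nu_k'(Q)$, $1\le k\le 6$, which are orthogonal to the range of $Q$ and smooth in $Q$.

Let $N=\max\{15,7/a\}$, let $\delta_0>0$ be small, and put $\delta_{q+1}=\delta_q^2$. Norms are supremum norms, and the constants below depend neither on $q$ nor on $\delta_0$. After a dilation and a cutoff, we may assume that $g$ is defined on $\R^3$, that $\|g-I\|\le\delta_0^3$, and that its $a$-H\"older seminorm is at most $1$. Starting from $u_0=(1-\delta_0^2)^{1/2}J$, we construct smooth maps $u_q$ with
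\begin{equation}\label{eq:ind}
\|g-Du_q^TDu_q-\delta_q^2I\|\le\delta_q^3,\qquad \|D^2u_q\|\le\delta_q^{-N},\qquad \|u_{q+1}-u_q\|_{C^1}\le C\delta_q .
\end{equation}
The last bound keeps all $Du_q$ within $C\delta_0$ of $J$.

Given $u_q$, write $\delta=\delta_q$, $\ell=\delta^{N+7}$ and $\lambda=\delta^{-N-15}$. Let $\bar u$ and $\bar g$ be the mollifications of $u_q$ and $g$ at scale $\ell$. Then $D\bar u-Du_q$ and $\bar g-g$ are $O(\delta^7)$, so
\[
A=\delta^{-2}\bigl(\bar g-D\bar u^TD\bar u-\delta^4I\bigr)=I+O(\delta).
\]
For $j=1,2$, the derivatives of order $j$ of $\bar g$ and $D\bar u$ are $O(\ell^{-j})$. Hence those of $c_k=c_k(A)$, $\nu_k=\nu_k(D\bar u)$ and $\nu_k'=\nu_k'(D\bar u)$ are $O((\delta^2\ell)^{-j})=O((\delta^6\lambda)^j)$. Put
\[
u_{q+1}=\bar u+\frac{\delta}{\lambda}\sum_k c_k\bigl(\cos(\lambda\xi_k\cdot x)\,\nu_k+\sin(\lambda\xi_k\cdot x)\,\nu_k'\bigr).
\]
Then
\[
Du_{q+1}=D\bar u+\delta\sum_kc_k\tau_k\xi_k^T+O(\delta^7),
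\]
where the vectors $\tau_k=-\sin(\lambda\xi_k\cdot x)\nu_k+\cos(\lambda\xi_k\cdot x)\nu_k'$ are orthonormal and orthogonal to the range of $D\bar u$. Therefore
\[
Du_{q+1}^TDu_{q+1}=D\bar u^TD\bar u+\delta^2A+O(\delta^7)=g-\delta^4I+O(\delta^7).
\]
Also $\|D^2u_{q+1}\|\le\delta^{-N}+C\delta\lambda\le\delta^{-2N}$ and $\|u_{q+1}-u_q\|_{C^1}\le C\delta$. If $\delta_0$ is small enough, this completes the induction.

By interpolation, the $\gamma$-H\"older seminorm of $Du_{q+1}-Du_q$ is at most $C\delta_q^{1-\gamma-2N\gamma}$, which is summable for $\gamma<1/(2N+1)$. So $u_q$ converges in $C^{1,\gamma}$, and the limit satisfies $Du^TDu=g$ by \eqref{eq:ind}.
\end{proof}

\begin{theorem}\label{thm:metric}
Let $F\subseteq\R^3$ be almost minimal for $g$ near $0\in F$. Then there are a cone $X$ of type $\mathbb P$, $\mathbb Y$ or $\mathbb T$ and, for some $\beta>0$, a $C^{1,\beta}$ diffeomorphism $\Xi$ between neighborhoods of $0$ in $\R^3$ that carries $F$ to $X$, with $\Xi(0)=0$ and $D\Xi(0)=I$.
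\end{theorem}

\begin{proof}
First, $\mu(F\cap B(x,r))\le Cr^2$ for small balls near $0$. To see this, project $F\cap B(x,r)$ radially onto $\partial B(x,r)$ from a point of $B(x,r)\setminus F$, extend this map to a deformation in $B(x,2r)$, and use the almost minimality.

Take $u$ from Lemma \ref{le:nash}. After an isometry of $\R^{15}$, we have $u(0)=0$ and $Du(0)=J$. On a small ball, $u$ is a biLipschitz embedding onto a $C^{1,\gamma}$ submanifold $\mathcal N$, and $\HM^2(u(A))=\mu(A)$ for all subsets $A$ of this ball. We claim that $G=u(F)$ is almost minimal near $0$ in $\R^{15}$.

Let $\varphi$ be a deformation in a small ball $B=B(z,r)\subseteq\R^{15}$; we may assume that $z\in G$. Near $z$, the manifold $\mathcal N$ is a graph over its tangent space at $z$, with slope at most $Cr^\gamma$ within distance $r$ of $z$. Projecting onto this graph in the normal directions at $z$, we get a map $\pi:\overline B\to\mathcal N$ with $\Lip(\pi)\le1+Cr^\gamma$ that fixes the points of $\mathcal N\cap\overline B$. The map equal to $u^{-1}\circ\pi\circ\varphi\circ u$ on $u^{-1}(\overline B)$ and to the identity elsewhere is a deformation in a ball of radius $Cr$ in $\R^3$. The almost minimality of $F$ gives
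\[
\HM^2(G\cap B)\le\HM^2\bigl(\pi(\varphi(G\cap B))\bigr)+Cr^{2+b}\le(1+Cr^\gamma)^2\,\HM^2(\varphi(G\cap B))+Cr^{2+b}.
\]
Divide by $(1+Cr^\gamma)^2$ and use $\HM^2(G\cap B)\le Cr^2$. This yields \eqref{eq:am} with exponent $\min\{b,\gamma\}$, and the claim follows.

The blow-up limits of $G$ at $0$ lie in the tangent space $\R^3$ of $\mathcal N$, so Theorem \ref{thm:interior} provides $X\subseteq\R^3$ and $\Theta$. Let $\Pi:\R^{15}\to\R^3$ be the orthogonal projection, and put $\Xi=\Pi\circ\Theta^{-1}\circ u$. After decreasing $\beta$, this map is $C^{1,\beta}$. It is a local diffeomorphism, since $D\Xi(0)=I$. It sends $F$ into $X$. Conversely, if $w\in X$ is near $0$, then $\Theta(w)=u(y)$ for some $y\in F$ near $0$, and $w=\Xi(y)$. So $\Xi$ carries $F$ to $X$.
\end{proof}

\section{Parameterization at the boundary}

We return to the notation of Section \ref{se:domain}. If $0\in F$, Theorems \ref{thm:double} and \ref{thm:metric} give a cone $X$ and a diffeomorphism $\Xi=(\Xi_1,\Xi_2,\Xi_3)$ that carries $F$ to $X$. If $0\notin F$, we take $X=\emptyset$ and $\Xi=\id$.

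\begin{lemma}\label{le:vertical}
We have $X=\Gamma\times\R$ for some $\Gamma$ as in \eqref{eq:cones}.
\end{lemma}

\begin{proof}
Assume that $0\in F$. Since $D\Xi(0)=I$, the cone $X$ is the tangent cone of $F$ at $0$, and so $\sigma(X)=X$.

No face of $X$ lies in $L_0$. Otherwise there are $v\in X\cap L_0$ and $c>0$ with $X\cap B(v,2c)\subseteq L_0$. Since $\Xi(y)=y+o(|y|)$, for small $t>0$ the set $F\cap B(tv,ct)$ is nonempty and contained in $\{\Xi_3=0\}$. As $\partial_3\Xi_3>0$ near $0$, it meets each vertical line at most once. It is also symmetric, so it lies in $L_0$. This is impossible, because $F$ is the closure of $F\setminus L_0$.

We now go through the three types. A symmetric plane other than $L_0$ is vertical. The spine of a symmetric cone of type $\mathbb Y$ is vertical or lies in $L_0$. In the second case the involution $\sigma$ preserves one of the three faces, and that face lies in $L_0$, which is excluded. Finally, a reflection that preserves a regular tetrahedron fixes two of its vertices. So a symmetric cone of type $\mathbb T$ has a face in $L_0$, and is excluded too.
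\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume that $x_0=0$ and $\beta\le a$. Put
\[
\widetilde\Xi(y)=(\Xi_1(y),\Xi_2(y),y_3).
\]
Then $D\widetilde\Xi(0)=I$, so $\widetilde\Xi$ is a $C^{1,\beta}$ diffeomorphism near $0$, and it preserves $\Omega_0$ and $L_0$. By Lemma \ref{le:vertical}, membership in $X$ does not depend on the third coordinate, so $\widetilde\Xi$ still carries $F$ to $X$. It therefore carries $M=L_0\cup(F\cap\Omega_0)$ to $Z=Z_\Gamma$.

The map $\Phi=\Psi\circ\widetilde\Xi^{-1}$ is a $C^{1,\beta}$ diffeomorphism near $0$, with $\Phi(0)=0$ and $D\Phi(0)=I$. It carries $\Omega_0$ to $\Omega$, $L_0$ to $\partial\Omega$, and $Z$ to $E$. Hence $E/r$ converges to $Z$ as $r\to0$, and $Z$ is the only blow-up limit of $E$ at $0$. For small $r$ we have $|\Phi(x)-x|\le10^{-2}r$ on $B(0,3r)$ and $\Phi(B(0,3r))\supseteq B(0,r)$, so that
\[
E\cap B(0,r)=\Phi(Z\cap B(0,3r))\cap B(0,r).
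\]
To have $\Phi$ defined on $\Omega_0\cap B(0,1)$, precompose it with a smooth radial diffeomorphism from $\overline{B(0,1)}$ onto $\overline{B(0,3r)}$ that is the identity on $B(0,2r)$. Such a map preserves $\Omega_0$, $L_0$ and $Z$.
\end{proof}

\end{document}
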